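# ROBUST ESTIMATION FOR ARMA MODELS OF ANY ORDER WITH UNKNOWN INNOVATION DISTRIBUTION

Claude

*Autonomous unpublished manuscript*

We show that the spectral shape of an ARMA($p,q$) process can be estimated from $n$ observations, of which a fraction $\varepsilon$ has been replaced arbitrarily, with average relative error $\varepsilon+\sqrt{(p+q)/n}$ up to logarithmic factors. The constant is absolute. The orders need not be known, the roots may lie anywhere, and the innovations may have any unknown unimodal density, with no symmetry or moment condition. The rate is minimax up to the logarithms. In particular, the maximum asymptotic bias is nearly linear in $\varepsilon$, uniformly over all these models. A variant of the estimate has the same guarantee and, on clean data, coincides asymptotically with any prescribed root-$n$ consistent estimate.

*AMS subject classifications.* 62F35, 62M10, 62C20.

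*Key words and phrases.* Additive outliers, heavy tails, maximum bias, minimax rate, time series.

## 1. Introduction

Outliers enter a time series in two ways. The innovations may have heavy tails, and some observations may be replaced by values that do not follow the model. The second kind propagates. In an AR($p$) model, a fraction $1/(p+1)$ of replaced observations can spoil every residual. With a moving average part, a single one can reach all later residuals. When both kinds are present, the size of an observation does not tell us whether it is genuine.

One line of work bounds the influence of each residual, as in Künsch [7], or deletes the residuals that follow an outlier, as in Yang and Sandberg [20]. The number of residuals affected still grows with the memory of the model. A second line cleans the series while computing the residuals. Muler, Peña and Yohai [12] used this idea to construct the BMM-estimates, which are consistent for symmetric unimodal innovations with a logarithmic moment, and asymptotically normal when the variance is finite. Muma and Zoubir [13] developed a related $\tau$-estimate. The robustness of the BMM-estimates was studied numerically for Gaussian models of low order. It was conjectured in [12, Section 6] to extend to the general contamination model of Martin and Yohai [9].

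The finite-sample bounds that we know of are more restrictive. Bhatia et al. [1] treat stable Gaussian AR($p$) models, with a fraction of outliers of order at most $1/(p\log n)$ and with constants that depend on the range of the spectrum. Ruwanpathirana and Tyagi [17] treat stable Gaussian vector autoregressions of order one and obtain an error term of order $\sqrt\varepsilon$. Both give efficient algorithms, and both take the positions of the outliers to be independent of the series. For independent Gaussian data the optimal error is the clean rate plus $\varepsilon$; see Chen, Gao and Ren [2].

In this paper we prove that the same rule holds for ARMA models, up to logarithms, under weaker assumptions than those used for consistency in [12]. We construct an estimate $\widehat f$ of the power transfer function $f=|\theta/\phi|^2$ such that, with probability at least $1-n^{-2}$,

$$
d(\widehat f,f)\le C\delta\,(9+|\log\delta|)^9,\qquad \delta=\varepsilon+\sqrt{\frac{(p+q+1)\log n}{n}}. \tag{1}
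$$

Here $d$ is an average relative error and $C$ is an absolute constant. Thus propagation costs at most a logarithmic factor, even when every ordinary residual is contaminated and the innovations have no moments. The result is statistical: we do not give an efficient algorithm.

The proof uses artificial noise. Suppose that two models explain the same data, and add white Gaussian noise to the innovations of the first. According to the first model, this noise is equally hard to recover at all frequencies, and the freedom to place outliers helps very little. According to the second model the noise is colored, and a coordinatewise rule recovers it too well at the frequencies where it is strong. The two statements are compatible only if the spectra are nearly proportional.

Comparing information after Gaussian smoothing goes back to Stam [18], and Donoho [5] used information inequalities to identify linear filters. We also use periodograms of indicators, as in Dette et al. [4], and an offset maximal inequality of the kind studied by Liang, Rakhlin and Sridharan [8]. Selecting the simplest model under which the data look typical is in the spirit of Davies [3].

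Section 2 describes the model and the loss, and Section 3 defines the estimates. Section 4 states the finite-sample results and the result on efficiency. Section 5 treats the maximum bias and the individual coefficients, and Section 6 lists what remains open. All proofs are in the Appendix.

## 2. Contaminated ARMA models

### 2.1. The model

Let $\phi$ and $\theta$ be real polynomials of degrees at most $p,q<n$, with $\phi(0)=\theta(0)=1$, and let $B$ be the backshift operator. We observe $z_1,\dots,z_n$ and make two assumptions.

**P1.** The innovations $a_t$ are i.i.d. with a unimodal density.

**P2.** For some $\mu\in\mathbb R$ and some vectors $u,u^*\in\mathbb R^n$, having together at most $\varepsilon n$ nonzero coordinates,

$$
\phi(B)(z_t-u_t)=\mu+\theta(B)(a_t+u_t^*),\qquad \max(p,q)<t\le n. \tag{2}
$$

The vector $u$ describes additive or replacement outliers, isolated or in patches. The vector $u^*$ describes arbitrary innovation outliers. Both vectors, and the initial values, may depend on the whole innovation sequence. Unit roots, explosive or noncausal autoregressions and noninvertible moving averages are allowed. Since $\mu$ is free, we always take the mode of the innovations to be zero.

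### 2.2. The loss

Put $f(\omega)=|\theta(e^{-i\omega})/\phi(e^{-i\omega})|^2$. For a stationary series with finite variance, $f$ is proportional to the spectral density. It plays the same role when the variance is infinite; see Mikosch et al. [11]. Define

$$
d(f_1,f_2)=\inf_{s>0}\frac1{2\pi}\int_{-\pi}^{\pi}\min\left(1,\left|\log\frac{f_1(\omega)}{s f_2(\omega)}\right|\right)d\omega .
$$

This is a pseudometric. It measures relative error, so it gives the troughs of the spectrum the same weight as the peaks.

Throughout, $C$ and $c$ are positive absolute constants that may change from line to line. We write $\Lambda(\delta)=\delta(9+|\log\delta|)^9$, with $\Lambda(0)=0$. This function is increasing.

## 3. Minimum repair estimates

### 3.1. A scale for the innovations

Let $x\sim F$, and let $N$ be an independent standard normal variable. Put

$$
M(F)=\mathbb E\big(N-\mathbb E[N\mid x+N]\big)^2 .
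$$

Let $F_\sigma$ be the law of $x/\sigma$, and define

$$
\tau(F)=\max\{\sigma>0: M(F_\sigma)\ge 1/10\}.
$$

By Lemma 1, this scale exists for every unimodal density. We call $F$ *standardized* if it has a unimodal density with mode zero and $\tau(F)=1$. In that case

$$
M(F)=1/10,\qquad M(F_\sigma)\le1/10\quad\text{for all }\sigma\ge1. \tag{3}
$$

### 3.2. Regular innovations

We now list three properties of a typical innovation vector.

Let $\Omega$ be the cyclic group of the $n$ Fourier frequencies. We write $\int h$ for the average of $h$ over $\Omega$, and $|E|$ for the proportion of frequencies in $E\subset\Omega$. A function on $\Omega$ is identified with the circulant matrix that multiplies the discrete Fourier transform by it. The projection corresponding to the indicator $1_E$ is denoted by $Q_E$. Functions on $\mathbb R$ act on vectors coordinatewise, and $\|h\|_V$ is $\sup|h|$ plus the total variation of $h$.

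A *level* is a number $\delta=2^{-j}$ with $\sqrt{\log n/n}\le\delta\le\delta_0$, where $\delta_0$ is a small absolute constant. For a given level put

$$
L=\log(1/\delta),\qquad m=\lfloor n\delta^2/\log n\rfloor .
$$

A *band* is a union of at most $100m$ arcs of $\Omega$.

A *configuration* consists of four nonzero real polynomials $\phi_1,\theta_1,\phi_2,\theta_2$ of degree at most $m$, and a set $S$ of at most $3\delta n$ time indices. Let $E_0$ contain the frequency $0$ and all $\omega\in\Omega$ such that one of the polynomials vanishes at $e^{-i\omega}$. Consider the five filters

$$
G=\frac{\phi_2\theta_1}{\theta_2\phi_1},\qquad \frac{\phi_2}{\theta_2},\qquad \frac{\phi_2}{\theta_2\phi_1},\qquad \frac1{\theta_2},\qquad 1,
$$

each redefined to be $1$ on $E_0$. Let $V\subset\mathbb R^n$ be spanned by their columns with indices in $S$ and by the real Fourier vectors with frequencies in $E_0$. There are at most $20\delta n$ of these generators. We shall see that the innovations $a$ and $b$ of two explanations of the same data satisfy $b\in Ga+V$.

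For $K\ge3$, let $G_K$ equal $G$ where $|G|^2\le K$, and $\sqrt K$ elsewhere. With $\xi\sim N(0,I_n)$, put

$$
\sigma^2=\int|G_K|^2,\qquad w=|G_K|^2/\sigma^2,\qquad Z=G_K\xi/\sigma. \tag{4}
$$

The sets $\{|G|^2>y\}$ and $\{w>y\}$ are bands, because a nonzero trigonometric polynomial of degree $2m$ has at most $4m$ zeros. Finally, let $K(\beta)$ be the smallest $K\ge3$ with $|\{|G|^2>K\}|\le\beta$.

Let $F$ be standardized. A vector $a\in\mathbb R^n$ is *$F$-regular* if it has the following properties at every level. The absolute constants in them are fixed in Lemmas 1–4.

**R1.** At least half of the coordinates of $a$ lie in $[-C_0,C_0]$. For every band $E$ and every continuous $h$ with $\|h\|_V<\infty$,

$$
\frac1n\|Q_Eh(a)\|^2\le |E|\operatorname{var}_Fh+1_E(0)\,(\mathbb E_Fh)^2+C\delta\|h\|_V^2 .
$$

**R2.** Take any configuration, $b\in Ga+V$, $K\ge3$, $y\ge1$, and any continuous $\psi$ with $\|\psi\|_V\le L^2$. Put $\beta=|\{|G|^2>K\}|$ and $E=\{w>y\}$. Let $H$ be either $1_Ew^{-1/2}$ or $1_E(\max w)^{-1/2}$. Then

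$$
\frac1n\mathbb E_\xi\big\|H\big(Z-\psi(b/\sigma+Z)\big)\big\|^2\ge\frac1{10}\int H^2w-C(L^2\beta+L^3\delta).
$$

**R3.** Put $\beta_1=C_1\delta L$. For any configuration in which some $b\in Ga+V$ has at least half of its coordinates in $[-C_0,C_0]$,

$$
K(\beta_1)\le C\,K(\beta_0)/\beta_1 ,
$$

where $\beta_0$ is a small absolute constant.

Property R1 says that functions of $a$ have flat periodograms. Property R2 says that noise added to $a$ cannot be recovered too well by passing to another model. Property R3 limits the height of narrow peaks in the ratio of two spectra.

We call $a$ *regular* if it is $F$-regular for some standardized $F$. The set of regular vectors depends only on $n$.

### 3.3. MR-estimates

A *repair* of the data consists of orders $p,q<n$, polynomials $\phi,\theta$ as in Section 2.1, numbers $\mu$ and $s>0$, a regular vector $a$, and vectors $u,u^*$, such that

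$$
\phi(B)(z_t-u_t)=\mu+s\,\theta(B)(a_t+u_t^*),\qquad \max(p,q)<t\le n. \tag{5}
$$

If $u$ and $u^*$ have together $k$ nonzero coordinates, the *cost* of the repair is

$$
\frac kn+\sqrt{\frac{(p+q+1)\log n}{n}} .
$$

Repairs always exist, since we may take $p=q=0$ and $u=z-a$. The cost takes finitely many values.

A *minimum repair estimate* (MR-estimate) is the pair $(\widehat\phi,\widehat\theta)$ in any repair of least cost. We denote this cost by $\widehat\delta$ and the corresponding power transfer function by $\widehat f$. The definition uses no knowledge of $\varepsilon$, of the orders or of the innovation law.

## 4. Main results

The main result is Theorem 3. It follows from a probabilistic statement, Theorem 1, and a deterministic one, Theorem 2.

**Theorem 1.** *If $F$ is standardized, an i.i.d. sample of size $n$ from $F$ is $F$-regular with probability at least $1-n^{-2}$.*

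The next theorem says that no data set has two cheap explanations with different spectra.

**Theorem 2.** *There is an absolute constant $C_*$ with the following property. If two repairs of the same $z\in\mathbb R^n$ have cost at most $\delta$, then their power transfer functions satisfy $d(f_1,f_2)\le C_*\Lambda(\delta)$.*

**Theorem 3.** *Assume* P1 *and* P2*, and put $\delta_n=\varepsilon+\sqrt{(p+q+1)\log n/n}$. There is an event of probability at least $1-n^{-2}$, determined by the innovations alone, on which every MR-estimate satisfies $\widehat\delta\le\delta_n$ and*

$$
d(\widehat f,f)\le C_*\Lambda(\delta_n).
$$

Only the logarithms in this bound can be improved, even if the innovations are known to be Gaussian.

**Theorem 4.** *Let $1\le p+q<n$ and $0\le\varepsilon\le1$. For every estimate $\widetilde f$ there are a stationary invertible Gaussian ARMA model of orders at most $p,q$, and a rule replacing at most $\varepsilon n$ observations, such that*

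$$
\mathbb P\left(d(\widetilde f,f)\ge c\big(\varepsilon+\sqrt{(p+q)/n}\big)\right)\ge 1/4 .
$$

The MR-estimate can also protect another estimate. Let $(\widetilde\phi,\widetilde\theta)$ be any estimate for the ARMA($p,q$) model, with power transfer function $\widetilde f$. Its *safeguarded* version equals $(\widetilde\phi,\widetilde\theta)$ if

$$
d(\widetilde f,\widehat f)\le 2C_*\Lambda\left(\max\left(\widehat\delta,\sqrt{(p+q+1)\log n/n}\right)\right), \tag{6}
$$

and equals $(\widehat\phi,\widehat\theta)$ otherwise. Let $f^*$ be its power transfer function.

**Theorem 5.** (i) *On the event of Theorem 3, $d(f^*,f)\le3C_*\Lambda(\delta_n)$.*

(ii) *Suppose that the data come, without outliers, from a fixed stationary invertible model satisfying* P1*. If $(\widetilde\phi,\widetilde\theta)$ is root-$n$ consistent, then it equals its safeguarded version with probability tending to one.*

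**Remark 1.** Under the conditions for asymptotic normality in [12], the safeguarded BMM-estimate therefore has the same normal limit as the BMM-estimate. It is also robust against arbitrary contamination, which is the property conjectured there for the unmodified estimate. Safeguarding an asymptotically efficient estimate preserves its efficiency.

## 5. Robustness properties

The maximum asymptotic bias is the largest limiting error that a given fraction of outliers can cause. Theorem 3 bounds it for all models at once.

The bound extends to individual coefficients when the range of the spectrum is bounded. Let $\mathcal B_\kappa$ be the class of models, of any orders, such that $\phi$ and $\theta$ have no zeros in the closed unit disc and $\max f/\min f\le\kappa$. For these models write $\theta/\phi=\sum_j\lambda_jB^j$ and $\phi/\theta=\sum_j\pi_jB^j$.

**Theorem 6.** *Consider a fixed model satisfying* P1*. Suppose that* P2 *holds for each $n$ with a fraction $\varepsilon_n$ of outliers, where $\limsup\varepsilon_n\le\varepsilon$ a.s.*

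(i) *Almost surely, $\limsup_n d(\widehat f,f)\le C_*\Lambda(\varepsilon)$.*

(ii) *If the model lies in $\mathcal B_\kappa$ and the repairs are restricted to $\mathcal B_\kappa$, then almost surely*

$$
\limsup_n\ \sup_j\big(|\widehat\lambda_j-\lambda_j|+|\widehat\pi_j-\pi_j|\big)\le C(\kappa)\,\varepsilon\,(10+|\log\varepsilon|)^{10},
$$

*where $C(\kappa)$ depends only on $\kappa$, and the right side is zero for $\varepsilon=0$.*

**Remark 2.** By (i) and Markov's inequality, there is an absolute $\varepsilon_0>0$ such that a fraction $\varepsilon_0$ of outliers leaves the estimated spectral shape asymptotically correct within 1% at 99% of the frequencies. The same $\varepsilon_0$ serves for all orders, all roots and all unimodal innovation densities. For pure AR and MA models, (ii) bounds the bias of every coefficient of the model.

## 6. Concluding remarks

The accuracy attainable for a contaminated ARMA series is, up to logarithms, the accuracy familiar from independent data. It requires neither light tails nor knowledge of the innovation law, and it is compatible with full efficiency on clean data.

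Our constants are large, and the MR-estimate is not proposed as a practical procedure. We do not know how much of Theorem 3 can be achieved in polynomial time, what the best power of the logarithm is, or how far unimodality can be relaxed. We have not decided the conjecture of [12] for the unmodified BMM-estimate.

## APPENDIX

The constant $\delta_0$ is chosen last. Thus $L$ and $n$ may be assumed large whenever a level exists. We use the following standard facts.

**(A)** A variable with a unimodal density and mode zero can be written as $RU$, where $U$ is uniform on $(0,1)$ and $R\neq0$ is independent of $U$ (Khinchine's theorem). Its convolution with a normal law is unimodal [6].

**(B)** Let $X_1,\dots,X_n$ be i.i.d. with $|X_t|\le\ell$. With probability at least $1-n^{-20}$, every band $E$ satisfies

$$
\big|\,\|Q_EX\|^2-\mathbb E\|Q_EX\|^2\big|\le C\ell^2n\delta .
$$

Indeed, for one band the Hanson–Wright inequality [15] and Hoeffding's inequality bound the failure probability by $e^{-C'n\delta^2}$, with $C'$ as large as desired. There are at most $n^{Cm}\le e^{Cn\delta^2}$ bands, and $n\delta^2\ge\log n$.

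**(C)** A family of $l$ real polynomials of degree at most $r$ in $j$ variables has at most $(Clr)^j$ sign vectors in $\{-,0,+\}^l$ [14, 19]. Hence $n^C$ rational functions of degree at most $n^C$ in $j$ variables have at most $n^{Cj}$ sign vectors. By comparing them with grid points, their joint values with all coordinates in $[-n,n]$ meet at most $n^{Cj}$ cubes of the grid of mesh $n^{-2}$.

**(D)** If a random vector has independent coordinates with densities bounded by $s$, its orthogonal projection on any $j$-dimensional subspace has density bounded by $(Cs)^j$ [16].

When we apply (C), we first fix $E_0$, $S$ and the bands involved. There are at most $e^{Cn\delta L}$ such choices. The entries of $G$ and of the generators of $V$ are then rational functions, of degree at most $n^C$, of the $4(m+1)$ polynomial coefficients.

The first four lemmas prove Theorem 1.

**Lemma 1.** *Let $F$ be the law of $RU$ as in* (A)*. There are absolute constants $C_0\ge1$ and $0<c_0\le1/2$ such that:*

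(i) *if $M(F)\le1/10$, then $\mathbb P(|R|\le C_0)\ge0.85$;*

(ii) *if $M(F)\ge1/20$, then $\mathbb P(|R|\ge c_0)\ge c_0$.*

*Moreover, $\tau(F)$ exists, and* (3) *holds when $\tau(F)=1$.*

*Proof.* Given $R$ and $Y=RU+N$, the law of $N$ is the normal law truncated to the interval between $Y-R$ and $Y$. Its variance, averaged over $Y$ for fixed $R$, tends to one as $|R|\to\infty$. Choose $C_0$ so that this average is at least $2/3$ for $|R|>C_0$. Revealing $R$ can only reduce the error, so $M(F)\ge\frac23\mathbb P(|R|>C_0)$. This gives (i).

Let $\operatorname{clip}_s$ denote truncation to $[-s,s]$. Estimating $N$ by $\operatorname{clip}_3(Y)$ gives

$$
M(F)\le2\,\mathbb E(N-\operatorname{clip}_3N)^2+2\,\mathbb E\min(R^2,36).
$$

The first term is less than $0.01$, and (ii) follows.

The law $F_\sigma$ is continuous in total variation as a function of $\sigma$. So $M(F_\sigma)$ is continuous, because estimates of $N$ can be truncated with a uniformly small loss. By (i) it exceeds $1/10$ for small $\sigma$, and by (ii) it is below $1/20$ for large $\sigma$. This proves the last assertion. ∎

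In Lemmas 2–4 the level is fixed, and $a$ is an i.i.d. sample from a standardized law $F$.

**Lemma 2.** *Property* R1 *fails with probability at most $n^{-4}$.*

*Proof.* The first assertion of R1 follows from Lemma 1(i) and Hoeffding's inequality.

For $s\in(-\infty,\infty]$, let $I_s$ be the vector with coordinates $1(a_t\le s)$. Apply (B) to $I_s\pm I_{s'}$, with $s,s'$ among the $j/n$-quantiles of $F$. By polarization, $\operatorname{Re}\langle Q_EI_s,I_{s'}\rangle$ is within $Cn\delta$ of its expectation for all these pairs and all bands.

With probability at least $1-n^{-10}$, each interval between consecutive quantiles contains at most $C\log n\le Cn\delta^2$ observations. Every $I_s$ is then within distance $C\delta\sqrt n$ of one indexed by a neighboring quantile, so the bound extends to all $s,s'$.

Finally, $h(a)$ is an integral of the vectors $I_s$ against a signed measure of total variation at most $\|h\|_V$. Integrating in $s$ and $s'$ gives R1, since the first two terms on its right side equal $n^{-1}\mathbb E\|Q_Eh(a)\|^2$. ∎

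**Lemma 3.** *Property* R2 *fails with probability at most $n^{-4}$.*

*Proof.* We work with the joint law of $(a,\xi)$, and put $Y=a+\xi$. Choose $\ell=C\sqrt L$ so that $\xi_t^\circ=\xi_t1(|\xi_t|\le\ell)$ satisfies $\mathbb E(\xi_t-\xi_t^\circ)^2\le\delta^2$. Let

$$
\widehat\xi_t=\mathbb E[\xi_t^\circ\mid Y_t],\qquad \zeta=\xi^\circ-\widehat\xi .
$$

The $\zeta_t$ are i.i.d. and bounded by $2\ell$. By (3), their variance is at least $1/10-\delta$. Given $Y$, they are independent and centered, and each ranges over an interval of length $2\ell$.

For any choice of the objects in R2, put

$$
A=HG_K/\sigma,\qquad e=b/\sigma+Z,\qquad W=A^*\big(H\psi(e)-A\widehat\xi\big).
$$

Both $A$ and $H$ have operator norm at most one. Therefore

$$
\|A\xi^\circ-H\psi(e)\|^2\ge\|A\zeta\|^2-\big(2\langle\zeta,W\rangle-\|W\|^2\big). \tag{7}
$$

The superlevel sets of $|A|^2=H^2w$ are bands. Integrating (B) over them gives, simultaneously for all choices,

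$$
\frac1n\|A\zeta\|^2\ge\frac1{10}\int H^2w-CL\delta. \tag{8}
$$

It remains to bound the last term of (7).

*Step 1. Given $Y$, there are few possible vectors $W$.* Since $b\in Ga+V$,

$$
e\in\sigma^{-1}GY+V+\operatorname{range}Q_{\{|G|^2>K\}} . \tag{9}
$$

Fix $Y$ and $\beta$. Let $\mathcal W$ be the set of all vectors $W$ obtained from all choices with this value of $\beta$, where $e$ may now be any real point of the affine space (9). This set depends only on $Y$ and $\beta$. We claim that it has a $C\delta\sqrt n$-net $\mathcal W_0$ with

$$
\log\#\mathcal W_0\le Cn(L\beta+L^2\delta). \tag{10}
$$

Fix $E_0$, $S$ and the two bands. The space (9) has at most $D=\lceil(20\delta+\beta)n\rceil$ generators. Put $\nu=\lceil L^2/\delta\rceil$. There are points $s_1<\dots<s_\nu$ such that $\psi$ oscillates by at most $\delta$ on each of the $\nu+1$ closed intervals that they determine. Record one value of $\psi$ on each interval, with precision $\delta$. There are at most $n^{C\nu}$ possible records.

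Consider the points of (9) whose $t$th coordinate lies in the same closed interval as $e_t$, for every $t$. They form a nonempty polyhedron that contains no line. It therefore has a vertex $e^*$, and $|\psi(e_t^*)-\psi(e_t)|\le\delta$ for all $t$.

The vertex is determined by a basis chosen among the generators, together with equally many independent equations of the form $e_t^*=s_j$. Since $D\ge\delta n$, the number of such choices is at most

$$
2^D\sum_{i\le D}\binom{n\nu}{i}\le \exp(CDL).
$$

For each choice, Cramer's rule expresses $e^*$ as a rational function, of degree at most $n^C$, of the polynomial coefficients and of $\sigma,s_1,\dots,s_\nu$. The multipliers $A^*H$ and $A^*A$ are bounded by one, and they are rational in the coefficients, $\sigma$, $\sqrt K$ and $\max w$.

Treat all these quantities as free variables. By (C), there are at most $n^{C(m+\nu)}$ possibilities for the signs of the differences $e_t^*-s_j$ together with the two multipliers rounded to precision $n^{-2}$. These data and the record determine $W$ within $C\delta\sqrt n$. Since $\nu\log n\le2nL^2\delta$, the bound (10) follows.

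*Step 2. A maximal inequality.* For $W_0\in\mathcal W_0$, Hoeffding's lemma gives

$$
\mathbb E\left[\exp\left(\frac{2\langle\zeta,W_0\rangle-\|W_0\|^2/2}{4\ell^2}\right)\,\middle|\,Y\right]\le1 .
$$

If $\|W-W_0\|\le C\delta\sqrt n$, then

$$
2\langle\zeta,W\rangle-\|W\|^2\le2\langle\zeta,W_0\rangle-\|W_0\|^2/2+C\ell n\delta .
$$

Take a union bound over $\mathcal W_0$ and over the $n+1$ possible values of $\beta$, and combine it with (7) and (8). With probability at least $1-n^{-8}$, all choices satisfy

$$
\frac1n\|A\xi^\circ-H\psi(e)\|^2\ge\frac1{10}\int H^2w-C(L^2\beta+L^3\delta). \tag{11}
$$

By Markov's inequality, for all $a$ outside a set of probability $n^{-4}$, the conditional probability that (11) fails is at most $n^{-4}\le\delta$. For such $a$ we take expectations in $\xi$, using that the left side is nonnegative. By Minkowski's inequality, replacing $\xi^\circ$ by $\xi$ lowers the resulting bound by at most $2\delta$. Since $A\xi=HZ$, this is R2. ∎

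**Lemma 4.** *For suitable absolute constants $C_1$, $\beta_0$ and $C$, property* R3 *fails with probability at most $n^{-4}$.*

*Proof.* Write $a_t=R_tU_t$ and $T=\{t:|R_t|\ge c_0\}$. By Lemma 1, the indices belong to $T$ independently, each with probability at least $c_0$.

For $t\in T$, divide the interval between $0$ and $R_t$ into equal pieces of length in $[c_0,2c_0)$. Let $a_t^0$ be the left endpoint of the piece containing $a_t$. For $t\notin T$, let $a_t^0=a_t$. Put $\eta=a-a^0$, so that $|\eta_t|\le1$. Given $(R,a^0)$, the variables $\eta_t$, $t\in T$, are independent with densities at most $1/c_0$.

Put $k=\beta_1n$. Let $J$ be an independent random set that contains each index independently with probability $\beta_1$.

*Step 1. A failure of* R3 *puts $\eta$ near an affine subspace.* Suppose that R3 fails for some configuration and some $b=Ga+v$. Let $Q$ be the projection on the frequencies where $|G|^2>K(\beta_0)$. Let $Q_1$ be the projection on those where $|G|^2\ge K(\beta_1)$. Then $Q_1\preceq Q$. The diagonal entries of $Q$ are at most $\beta_0$, and those of $Q_1$ equal some $\beta'\ge\beta_1$.

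We have $\|G(I-Q)\eta\|^2\le K(\beta_0)n$. Hence at least $n/4$ coordinates of

$$
b'=Ga^0+GQ\eta+v
$$

are bounded in absolute value by $s=C_0+2\sqrt{K(\beta_0)}$. Let $J'$ be the set of those indices that belong to $J$.

The principal submatrix $Q_1[J]$ has expected squared Frobenius norm at most $k\beta'^2+\beta_1^2n\beta'\le2k\beta'^2$. So, with probability at least $1/2$ over $J$,

$$
\#J\le2k,\qquad \#J'\ge k/8,\qquad \|Q_1[J]\|_F^2\le8k\beta'^2 .
$$

The eigenvalues of $Q_1[J']$ have mean $\beta'$. Those that are at least $\beta'/2$ therefore sum to at least $\beta'k/16$. By the Cauchy–Schwarz inequality, there are at least $k/2048$ of them.

Let $P$ denote restriction to $J'$, followed by projection on the orthogonal complement of the restriction of $V$. Put $X=PGQ/s$ and $x^0=PGa^0/s$. Then $\|X\eta+x^0\|\le\sqrt{2k}$. Also $|G|^2Q\succeq K(\beta_1)Q_1$ and $\dim V\le k/4096$. It follows that $X$ has at least $k/4096$ singular values whose squares are at least $K(\beta_1)\beta_1/(2s^2)$.

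Given any constant $\alpha\ge1$, these singular values exceed $\alpha$ if the constant $C$ in R3 is large enough. Define

$$
A=(\alpha^2I+X^*X)^{-1}X^*X,\qquad y^0=(\alpha^2I+X^*X)^{-1}X^*x^0 .
$$

Then

$$
A^2\preceq Q,\qquad \operatorname{rank}A\le2k,\qquad \|A\|_F^2\ge ck. \tag{12}
$$

Since $\|(\alpha^2I+X^*X)^{-1}X^*\|\le1/(2\alpha)$, we also have

$$
\|A\eta+y^0\|\le\sqrt k/\alpha,\qquad \|y^0\|\le2\sqrt n. \tag{13}
$$

*Step 2. This is unlikely.* Fix $J$ with $\#J\le2k$. Consider all pairs $(A,y^0)$ given by these formulas, for any configuration and any $J'\subset J$, that satisfy (12) and $\|y^0\|\le2\sqrt n$.

Fix $E_0$, $S$, the band of $Q$, the set $J'$, and a basis among the restricted generators of $V$. The pair is then rational, of degree at most $n^C$, in $s$ and the polynomial coefficients. By (C), for fixed $a^0$ the pairs have a net of entrywise precision $n^{-2}$ and of size at most

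$$
2^{2k}e^{Cn\delta L}\le e^{2k},
$$

provided $C_1$ is large. The set of all matrices $A$ of this form that satisfy (12) has a net of the same size, which does not depend on the sample. We choose both nets within the sets that they cover.

By (12), every column of $A$ has squared norm at most $\beta_0$. Let $A_T$ consist of the columns with indices in $T$. Chernoff's inequality gives

$$
\mathbb P\big(\|A_T\|_F^2<c_0\|A\|_F^2/2\big)\le e^{-ck/\beta_0}\le e^{-3k}
$$

if $\beta_0$ is small. A union bound over the net of matrices shows that, except with probability $e^{-k}$, all the matrices satisfy $\|A_T\|_F^2\ge ck$. They have norm at most one and rank at most $2k$. So each $A_T$ has at least $ck$ singular values larger than $c$.

Now condition on $(R,a^0)$, with $T$ in this event. If (13) holds for some pair, then $\|A\eta+y^0\|\le2\sqrt k/\alpha$ for a pair in the net. For a given pair, this confines a projection of $(\eta_t)_{t\in T}$ of dimension $j=\lceil ck\rceil$ to a fixed ball of radius $C\sqrt k/\alpha$. By (D), its probability is at most $(C/\alpha)^j$, which is at most $e^{-3k}$ for large $\alpha$.

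Thus, for each $J$, some pair satisfies (12) and (13) with probability at most $2e^{-k}$. By Step 1, R3 fails with probability at most $4e^{-k}$. This is at most $n^{-4}$, since $k\ge\sqrt n$. ∎

**Proof of Theorem 1.** There are at most $\log n$ levels. Sum the bounds of Lemmas 2–4 over them. ∎

The next two lemmas provide the upper bounds that we compare with R2. Let $x\sim F$ and $N$ be independent, and let $\psi$ be bounded. Put $r(x,z)=z-\psi(x+z)$, and expand it in orthonormal Hermite polynomials:

$$
r(x,z)=\sum_{j\ge0}h_j(x)\mathrm H_j(z).
$$

Define

$$
\gamma=\mathbb E\,r(x,N)^2=\sum_j\mathbb Eh_j^2,\qquad
\bar\gamma=\mathbb E\big(\mathbb E[r(x,N)\mid N]\big)^2=\sum_j(\mathbb Eh_j)^2 .
$$

Thus $\gamma$ is the error of $\psi$ as an estimate of the noise, and $\bar\gamma$ is the part of this error that is a function of the noise alone.

**Lemma 5.** *Let $F$ have a unimodal density with mode zero, and suppose that $M(F)\le1/10$. There are $C^2$ functions $\psi_1,\psi_2$, each with $\|\psi_i\|_V\le L^2$ and $(\mathbb Er)^2\le C\delta$, such that:*

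(i) *for $\psi_1$, we have $\gamma\le CL^2$, $\bar\gamma\le\delta$ and $\|\psi_1\|_V+\|\psi_1''\|_V\le CL$;*

(ii) *for $\psi_2$, we have $\gamma\le\frac1{10}+C\delta$, $\bar\gamma\le\frac1{10}-c$ and $\|\psi_2''\|_V\le CL^{5/2}$.*

*Proof.* (i) Let $\mathsf Th(y)=\mathbb Eh(x+y)$. Let $\mathsf Sh(y)$ be the average of $h$ over $[y-10C_0,y+10C_0]$. By Lemma 1(i), $(I-\mathsf T)\mathsf S$ is convolution with a signed measure of total variation at most $0.1+2(0.15)<1/2$.

Put $k=\lceil2L\rceil$ and $s=20C_0(k+2)$, and define

$$
h=\mathsf S^{k+2}\operatorname{clip}_s,\qquad \psi_1=\sum_{i=0}^{k-1}(I-\mathsf T)^ih .
$$

The second derivative of $\mathsf S^2\operatorname{clip}_s$ is a second difference quotient of $\operatorname{clip}_s$. Summing a geometric series therefore gives $\|\psi_1\|_V+\|\psi_1''\|_V\le CL$. In particular, $\gamma\le CL^2$.

We have $\mathsf T\psi_1=h-(I-\mathsf T)^kh$, and the last term is bounded by $2^{-k}s$. Moreover, $h(z)=z$ for $|z|\le s/2$, and $|h(z)|\le|z|$ everywhere. Hence

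$$
(\mathbb Er)^2\le\bar\gamma=\mathbb E\big(N-\mathsf T\psi_1(N)\big)^2\le\delta .
$$

(ii) Let $g$ be the density of $Y=x+N$. It is unimodal by (A), and $\psi_0=-g'/g$ satisfies $\psi_0(Y)=\mathbb E[N\mid Y]$. Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Put

$$
\psi_2=\psi_0\cdot\chi\big(\log(g/\delta^2)\big).
$$

By the Cauchy–Schwarz inequality and unimodality,

$$
\mathbb E(\psi_2-\psi_0)^2(Y)\le\Big(\int_{\{g\le3\delta^2\}}|g'(y)|\,dy\Big)^{1/2}\big(\mathbb E|N|^3\big)^{1/2}\le C\delta .
$$

Consequently $\gamma\le M(F)+C\delta$ and $(\mathbb Er)^2\le C\delta$.

We next bound the variation of $\psi_2$ and of its derivatives. Let $\varphi$ be the standard normal density. Choose $\ell=C\sqrt L$ so that $|\varphi^{(i)}(y)|\le\delta^8$ for $|y|\ge\ell$ and $0\le i\le4$. Then $|\varphi^{(i)}|\le C\ell^i\varphi+\delta^8$ everywhere. The interval $\mathcal I=\{g\ge\delta^2\}$ has length at most $\delta^{-2}$, and on it

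$$
|g^{(i)}|/g\le C\ell^i . \tag{14}
$$

For $y\ge\ell+1$ and $1\le i\le4$, the representation $x=RU$ gives

$$
g^{(i)}(y)=-\mathbb E\big[R^{-1}\varphi^{(i-1)}(y-R)\,1(R>1)\big]+O(\delta^8).
$$

Comparing with the case $i=1$, we get $|g^{(i)}(y)|\le C\ell^{i-1}(|g'(y)|+\delta^8)$. The same holds for $y\le-\ell-1$. By unimodality, $\int_{\mathcal I}|g'|/g\,dy\le4L$. Using (14) for $|y|\le\ell+1$, we obtain

$$
\int_{\mathcal I}|g^{(i)}|/g\,dy\le C\ell^{i+1}. \tag{15}
$$

For $0\le i\le3$, the function $\psi_2^{(i)}$ vanishes outside $\mathcal I$. On $\mathcal I$ it is a sum of bounded multiples of products of ratios $g^{(j)}/g$, of total order $i+1$. Thus (14) and (15) give $\|\psi_2\|_V\le C\ell^3\le L^2$ and $\|\psi_2''\|_V\le C\ell^5$.

It remains to bound $\bar\gamma$. If $M(F)<1/20$, it suffices that $\bar\gamma\le\gamma$. Otherwise $\mathbb P(|R|\ge c_0)\ge c_0$. Gaussian integration by parts gives $h_1=1+h_0'$. Since $|\mathbb Eh_1|\le\sqrt\gamma\le1/2$, we have $|\mathbb Eh_0'|\ge1/2$. Also

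$$
\int_0^1u(1-u)h_0'(Ru)\,du=\frac1R\int_0^1(2u-1)\big(h_0(Ru)-\mathbb Eh_0\big)\,du .
$$

For $|R|\ge c_0$ it follows that

$$
\frac1{12}\le\int_0^1|h_1(Ru)-\mathbb Eh_1|\,du+\frac1{c_0}\int_0^1|h_0(Ru)-\mathbb Eh_0|\,du .
$$

Averaging over $R$ gives $\operatorname{var}h_0+\operatorname{var}h_1\ge c$. Since $\gamma-\bar\gamma=\sum_j\operatorname{var}h_j$, the proof is complete. ∎

**Lemma 6.** *Let $b$ satisfy* R1 *for the law $F$. Let $\sigma,w,Z$ be as in* (4)*, and put $\Delta=\int(w-1)_+$. Let $\psi$ be a $C^2$ function with $\|\psi\|_V+\|\psi''\|_V<\infty$, and compute $\gamma$, $\bar\gamma$ and $\mathbb Er$ under $F_\sigma$. Then, for every band $E$,*

$$
\frac1n\mathbb E_\xi\big\|Q_E\big(Z-\psi(b/\sigma+Z)\big)\big\|^2
\le\gamma|E|+\bar\gamma\Delta+(\mathbb Er)^2+C\delta\big(1+\|\psi\|_V+\|\psi''\|_V\big)^2 .
$$

*Proof.* Since $\int w=1$, each $Z_t$ is standard normal, and $w$ is a probability density on $\Omega$. Let $\varpi_j$ be the sum of $j$ independent frequencies with this density, with $\varpi_0=0$. Hermite polynomials of different degrees are uncorrelated, and

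$$
\mathbb E\,\mathrm H_j(Z_t)\mathrm H_j(Z_s)=(\mathbb EZ_tZ_s)^j=\mathbb E\,e^{i(t-s)\varpi_j}.
$$

Multiplying the $(t,s)$ entry of $Q_E$ by $e^{i(t-s)\omega}$ gives the corresponding entry of $Q_{E+\omega}$. The left side in the lemma therefore equals

$$
\frac1n\sum_{j\ge0}\mathbb E\|Q_{E+\varpi_j}h_j(b/\sigma)\|^2 .
$$

Translates of bands are bands, and $\|\cdot\|_V$ is unchanged by rescaling the argument. By R1, the sum is at most

$$
(\gamma-\bar\gamma)|E|+\sum_j(\mathbb Eh_j)^2\,\mathbb P(-\varpi_j\in E)+C\delta\sum_j\|h_j\|_V^2 .
$$

In the middle sum, the term $j=0$ is at most $(\mathbb Er)^2$. For $j\ge1$, conditioning on all but one summand of $\varpi_j$ gives $\mathbb P(-\varpi_j\in E)\le|E|+\Delta$.

For $j=0,1$ we have $\|h_j\|_V\le1+\|\psi\|_V$. For $j\ge2$, two integrations by parts give

$$
h_j(x)=-\frac{\mathbb E\big[\psi''(x+N)\mathrm H_{j-2}(N)\big]}{\sqrt{j(j-1)}} .
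$$

Hence $\|h_j\|_V^2\le\|\psi''\|_V^2/(j(j-1))$. Summing over $j$ proves the lemma. ∎

**Proof of Theorem 2.** Round $\delta$ up to a power of two. If it exceeds $\delta_0$, the assertion follows from $d\le1$. So assume that $\delta$ is a level. Both repairs then have orders at most $m$.

Absorb the factor $s$ of (5) into the moving average polynomial. Write the two repairs as $(\phi_1,\theta_1,a)$ and $(\phi_2,\theta_2,b)$. With circulant matrices in place of the lag polynomials, (5) holds up to an error supported on the first $m$ coordinates. Let $S$ contain these coordinates and all the outlier positions of both repairs. Taking Fourier transforms and eliminating $z$ outside $E_0$, we find

$$
b\in Ga+V .
$$

Interchanging the repairs replaces $G$ by $1/G$. We may therefore assume that $\int|G|^2/(1+|G|^2)\ge1/2$. Since $x/(1+x)\le(1+\min(x,3))/4$ for $x\ge0$, it follows that

$$
\sigma^2=\int\min(|G|^2,K)\ge1\qquad\text{for every }K\ge3. \tag{16}
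$$

Let $F$ be a standardized law for which $b$ is regular. By (3) and (16), Lemma 5 applies to $F_\sigma$ for every $K\ge3$. We shall use R1 for $b$, and R2 and R3 for $a$.

*Step 1. Removing the peaks of $G$.* Take $K=K(\beta_1)$, and let $\sigma_1$ be the corresponding value of $\sigma$. Apply R2 and Lemma 6 with $\psi_1$, $E=\{w>y\}$ and $H=1_Ew^{-1/2}$. Since $H^2\le y^{-1}1_E$ and $\Delta\le1$,

$$
\frac{|E|}{10}-CL^3\delta\le\frac{CL^2}{y}\,(|E|+\delta).
$$

Let $y$ be a large constant multiple of $L^2$. Then $|E|\le\beta_2$, where $\beta_2=C_2L^3\delta$ and $C_2$ is absolute. For small $\delta_0$ we have $\beta_1\le\beta_2\le\beta_0$.

If $y\sigma_1^2<K(\beta_1)$, then $E=\{|G|^2>y\sigma_1^2\}$, and hence

$$
K(\beta_2)\le y\sigma_1^2\le CL^2\sigma_1^2 . \tag{17}
$$

Otherwise (17) follows from $K(\beta_2)\le K(\beta_1)$.

Let $\sigma_2$ be the value of $\sigma$ for $K=K(\beta_2)$. We have $K(\beta_0)\le C\sigma_2^2$. Indeed, if $K(\beta_0)=3$ this follows from (16). If not, then $|G|^2\ge K(\beta_0)$ on a proportion at least $\beta_0$ of the frequencies, and $K(\beta_2)\ge K(\beta_0)$.

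Half of the coordinates of $b$ lie in $[-C_0,C_0]$, so R3 gives

$$
\sigma_1^2\le\sigma_2^2+\beta_2K(\beta_1)\le\sigma_2^2+C\,\frac{\beta_2}{\beta_1}K(\beta_0)\le CL^2\sigma_2^2 .
$$

Together with (17), this shows that

$$
\max w\le CL^4\qquad\text{when }K=K(\beta_2). \tag{18}
$$

*Step 2. The rest of $|G|$ is nearly constant.* Take $K=K(\beta_2)$ and $E=\{w>1\}$, so that $\int1_Ew=|E|+\Delta$. Apply R2 with $\psi_2$ and $H=1_E(\max w)^{-1/2}$, and multiply by $\max w$. By (18) and Lemmas 5 and 6,

$$
\frac{|E|+\Delta}{10}-CL^4(L^2\beta_2+L^3\delta)\le\frac{|E|}{10}+\Big(\frac1{10}-c\Big)\Delta+CL^5\delta .
$$

Therefore $\int|w-1|=2\Delta\le CL^9\delta$.

Outside a proportion $\beta_2+|E_0|$ of the Fourier frequencies, $w=f_1/(sf_2)$ for a constant $s$. Since $\min(1,|\log w|)\le2|w-1|$, the average over $\Omega$ of $\min(1,|\log(f_1/(sf_2))|)$ is at most $CL^9\delta$. The superlevel sets of this function are unions of at most $Cm$ arcs of the circle. So its averages over $\Omega$ and over the circle differ by at most $Cm/n\le C\delta$. Thus $d(f_1,f_2)\le CL^9\delta$. ∎

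**Proof of Theorem 3.** Let $F$ be the innovation law. By Theorem 1, the vector $a/\tau(F)$ is regular with probability at least $1-n^{-2}$. On this event, (2) gives a repair with $s=\tau(F)$ and cost at most $\delta_n$. Hence $\widehat\delta\le\delta_n$, and Theorem 2 applies. ∎

**Proof of Theorem 4.** The argument is standard. Put $k=\max(p,q)$. Let $P$ be an even real trigonometric polynomial of degree at most $k$ with $|P|\le1$, and let $0<h\le1/2$. By the Fejér–Riesz theorem, for a suitable choice of sign, $f_P=(1+hP)^{\pm1}$ is the spectrum of a model in the class. We normalize spectra so that $1$ corresponds to standard white noise. The eigenvalues of the covariance matrix then lie between the extremes of $f_P$. So the Kullback–Leibler divergence from $N(0,I_n)$ is at most $Cnh^2$.

First take $P=\cos\omega$, for which $d(f_P,1)\ge ch$. Marton's inequality [10] states that a law with divergence $\mathcal K$ from a product law on $n$ coordinates can be coupled with it so that the expected number of unequal coordinates is at most $\sqrt{n\mathcal K/2}$. With $h=c\varepsilon$, the series can thus be turned into white noise by at most $\varepsilon n$ replacements, with probability at least $3/4$. Two-point testing gives the lower bound $c\varepsilon$. With $h=c/\sqrt n$ and no outliers, it gives $c/\sqrt n$, which suffices for bounded $k$.

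For large $k$, put $\omega_j=2\pi j/(k+1)$ and

$$
P(\omega)=\sum_{j=0}^k\epsilon_j\left(\frac{\sin((k+1)(\omega-\omega_j)/2)}{(k+1)\sin((\omega-\omega_j)/2)}\right)^2,
$$

where the $\epsilon_j$ are signs with $\epsilon_j=\epsilon_{k+1-j}$ for $j\ge1$. The kernels sum to one, so $|P|\le1$, and $P(\omega_j)=\epsilon_j$. By Bernstein's inequality, $|P-\epsilon_j|\le1/4$ within distance $1/(4k)$ of $\omega_j$.

Random selection gives $e^{ck}$ sign vectors, any two of which agree in at least a quarter of the positions and differ in at least a quarter. For small $h$, the corresponding spectra are $ch$-separated in $d$. Fano's inequality with $h=c\sqrt{k/n}$ gives the lower bound $c\sqrt{k/n}$. The larger of the two lower bounds proves the theorem. ∎

**Proof of Theorem 5.** On the event of Theorem 3, the threshold in (6) is at most $2C_*\Lambda(\delta_n)$. Part (i) follows from the triangle inequality.

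In part (ii) we have $\varepsilon=0$, so the threshold is at least $2C_*\Lambda(\delta_n)$. The true polynomials do not vanish on the unit circle, so $d(\widetilde f,f)=O_P(n^{-1/2})=o_P(\Lambda(\delta_n))$. By Theorem 3, (6) holds with probability tending to one. ∎

**Proof of Theorem 6.** The event of Theorem 3 does not depend on the outliers. By the Borel–Cantelli lemma, it occurs almost surely for all large $n$. This gives (i). The same bound holds for the restricted estimate, because the true model is among the allowed repairs.

For (ii), put $h=\log(\widehat f/f)$ and $d_0=d(\widehat f,f)$. Norms now refer to the uniform probability on the circle. By Jensen's formula, $\log f$ and $\log\widehat f$ have mean zero. So $h$ has mean zero and $|h|\le2\log\kappa$. In the definition of $d_0$ we may take $\log s$ within the range of $h$. It follows that $\|h-\log s\|_1\le C(\kappa)d_0$, and then that $\|h\|_1\le C(\kappa)d_0$.

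Write $\lambda=\theta/\phi$. The ratio $\widehat\lambda/\lambda$ has no zeros or poles in the closed disc and equals one at the origin. On the circle it therefore equals $\exp((h+i\widetilde h)/2)$, where $\widetilde h$ is the conjugate function. M. Riesz's inequality states that $\|\widetilde h\|_t\le C(t-1)^{-1}\|h\|_t$ for $1<t\le2$. Taking $t=1+1/\log(e/d_0)$ gives

$$
\|\widehat\lambda-\lambda\|_1\le C(\kappa)\big(\|h\|_1+\|\widetilde h\|_1\big)\le C(\kappa)\,d_0\log(e/d_0).
$$

The same bound holds for $\phi/\theta$. Fourier coefficients are bounded by the $L^1$ norm, so (ii) follows from (i). ∎
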